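\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title{Abelian Motives as Virtual Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

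\begin{document}

\begin{abstract}
Grothendieck asked how far the map from the Grothendieck ring of varieties to that of motives is from being bijective. We study its image after passing from varieties to algebraic stacks. We show that it contains, with integer coefficients, all Artin motives and all Schur functors of $h^1(A)$ for every abelian variety $A$, although $A$ is in general not isogenous to a Jacobian. For a very general complex abelian variety the map is therefore surjective onto the whole tensor category generated by $A$. The stacks involved are the Deligne-Mumford stacks $[A^r/G]$, and the formulas depend only on the dimension of $A$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Motives first appear in a letter of Grothendieck to Serre of 16 August 1964 \cite{gr}. The letter introduces the Grothendieck ring of varieties and a homomorphism from it to the Grothendieck ring of motives, and asks how far this homomorphism is from being bijective. Over a field $k$ of characteristic $0$, the homomorphism
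$$\chi : K_0(Var_k) \to K_0(\M_k),$$
where $\M_k$ is the category of Chow motives with rational coefficients, was constructed in \cite{gs, gn}. It is not injective, because isogenous elliptic curves may have different classes (cf.~\cite{po}). To ask for surjectivity is to ask whether a motive cut out by a projector is an integer combination of motives of entire varieties.

Deligne-Mumford stacks give natural projectors. Their motives were introduced in \cite{bm}, and by Toen \cite{t} and Choudhury \cite[Theorem 4.6]{ch} the motive of a smooth and proper Deligne-Mumford stack is a direct summand of the motive of a smooth projective variety. For a global quotient this summand is also the image under $\chi$ of the coarse moduli space \cite{dn}. In the opposite direction, it is not clear which summands can be recovered from stacks. A first test is the motive $h^1(A)$ of an abelian variety. If $A$ is a Jacobian, it is the motive of a curve minus that of $\mathbb{P}^1$. But a very general abelian variety of dimension at least $4$ is not isogenous to a Jacobian.

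In this paper we recover these summands in the Grothendieck ring of algebraic stacks $K_0(Stck_k)$, which is obtained from $K_0(Var_k)$ by inverting the Lefschetz class $\LL$ and all $\LL^n-1$. We call a motive a \emph{virtual stack} if its class comes from this ring. Our main result is that for every $g$ and every partition $\mu$ there is an identity
\begin{equation}
\label{intro}
\prod_{l}(\LL^{n_l}-1)\cdot[\Sch_\mu h^1(A)] \;=\; \sum_j m_j\,\LL^{a_j}\,\big[h([A^{r_j}/G_j])\big]
\end{equation}
valid for all abelian varieties $A$ of dimension $g$ over all fields. Here $\Sch_\mu$ is the Schur functor, the $m_j$ and $a_j$ are integers, and the $G_j$ are finite groups acting through $GL_{r_j}(\Z)$. In particular all the Chow-K\"unneth components of $A$ are virtual stacks. The simplest case is $(1+\LL)[h^1(A)]=[h(A)]-[h([A/\pm1])]$ for an abelian surface. For large $g$ we have no closed formula. We obtain \eqref{intro} by proving that a certain morphism of schemes over $\Z$ is a closed immersion.

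The closest earlier work concerns cyclic resultants. Fried \cite{fr} and Hillar \cite{hi} determined when the numbers $\prod_i(\alpha_i^m-1)$ determine complex numbers $\alpha_i$ which are not roots of unity, and Kedlaya \cite{ke} used such numbers to compute a Weil polynomial from point counts. Our lemma \ref{multiplicative} is a variant of their results, and the passage to a group ring in its proof is Hillar's idea. These results separate points in characteristic $0$. A polynomial formula with integer coefficients needs more. One has to separate tangent vectors as well, to do so in every characteristic, and to allow roots of unity.

We do not settle the question of surjectivity for all motives. It remains open even for some summands of abelian motives, see remark \ref{limits}.

The paper is organised as follows.

In section \ref{1}, we review the Grothendieck rings and introduce the Kummer stacks $[A^r/G]$. Their motives come from a $\lambda$-subring $S$ of the representation ring $R$ of $GSp_{2g}$.

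In section \ref{2}, we show that $S$ contains the cyclotomic resultants and that $R$ is finite over $S$. We then show that, after localisation, $S$ separates the geometric points of $\Spec R$.

In section \ref{3}, we show that it also separates tangent vectors. It follows that $S$ and $R$ have the same localisation; this is theorem \ref{main}. We also show that some localisation is necessary.

Finally in section \ref{4}, we return to motives. We prove \eqref{intro} and an equivariant form of it, and we show that Artin motives are virtual stacks. We deduce surjectivity onto the tensor category generated by a very general complex abelian variety. After tensoring with $\Q$, the same holds for every complex abelian variety whose powers have no exotic Hodge classes and whose endomorphism algebra has centre abelian over $\Q$; this is theorem \ref{tensor category}. The last application is to the cohomology of local systems on Siegel modular varieties.

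Appendix \ref{appendix-A} contains two elementary lemmas on exponential sequences, which are used in sections \ref{2} and \ref{3}.

\section{The general construction}
\label{1}

In this section we attach stacks to an abelian variety and express their motives by universal formulas. We begin with the rings in which these formulas live.

\subsection{Review of Grothendieck rings}

Let $k$ be a field and let $\M_k$ be the category of (contravariant) Chow motives over $k$ with rational coefficients. For a finite group $\Gamma$, let $\M_k^\Gamma$ be the category of Chow motives with an action of $\Gamma$. We write $K_0$ for the Grothendieck ring with respect to direct sums, and $\LL$ for the class of the Lefschetz motive or of the affine line.

The Grothendieck ring of a $\Q$-linear pseudo-abelian tensor category is a (special) $\lambda$-ring \cite{he}. We have $\lambda^n[M]=[\wedge^nM]$ and $\sigma^n[M]=[\Sym^nM]$. More generally $[\Sch_\mu M]=s_\mu([M])$, where $s_\mu$ is the operation given by the Schur function. The Adams operations are denoted by $\psi^n$. For a prime $p$ there is an operation $\delta_p$, which is a polynomial in the $\lambda^n$ with integer coefficients, such that
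\begin{equation}
\label{delta}
\psi^p(x)=x^p+p\,\delta_p(x).
\end{equation}

For a $\Z[q]$-algebra $B$ we put
$$B_{\loc}:=B\big[q^{-1},\,(q^n-1)^{-1} : n\geq 1\big].$$
For Grothendieck rings it is understood that $q$ acts as $\LL$. The Grothendieck ring of finite type algebraic stacks with affine stabilisers is $K_0(Stck_k)=K_0(Var_k)_{\loc}$ (see \cite{ek}).

Assume that $k$ has characteristic $0$. Then $\chi$ extends to a homomorphism
$$\chi: K_0(Stck_k)\to K_0(\M_k)_{\loc}.$$
If a finite group $G$ acts on a smooth projective variety $X$, then the motive of the stack $[X/G]$ is $h(X)^G$, and
\begin{equation}
\label{quotient}
\chi(X/G)=[h(X)^G]
\end{equation}
by \cite{dn} (see also \cite[Lemma 3.1]{ch}).

\begin{definition}
An element of $K_0(\M_k)$ is a \emph{virtual stack} if its image in $K_0(\M_k)_{\loc}$ lies in $\chi(K_0(Stck_k))$. A motive is a virtual stack if its class is.
\end{definition}

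Virtual stacks form a subring of $K_0(\M_k)$.

\subsection{The construction}

Let $A$ be an abelian variety of dimension $g\geq1$ over an arbitrary field $k$. By \cite{dm, ku1, ku2} there is a decomposition $h(A)=\bigoplus_{i=0}^{2g}h^i(A)$, functorial for homomorphisms, with the following properties.
\begin{enumerate}
\item The functor $h^1$ is additive.
\item The product gives isomorphisms $\Sym^ih^1(A)\cong h^i(A)$ for all $i \geq 0$, where $h^i(A)=0$ for $i>2g$.
\item A symmetric ample class gives isomorphisms $h^i(A)\otimes\LL^{g-i}\cong h^{2g-i}(A)$ for $0\leq i\leq g$.
\end{enumerate}

\begin{definition}
Let $G$ be a finite group acting on a lattice $\Lambda$. The \emph{Kummer stack} of $A$ associated to $(G,\Lambda)$ is $[\Hom(\Lambda,A)/G]$.
\end{definition}

This is a smooth and proper Deligne-Mumford stack, with motive $h(\Hom(\Lambda,A))^G$. For $G=\{\pm1\}$ and $\Lambda=\Z$ its coarse moduli space is the usual Kummer variety.

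\subsection{The universal case}

Let $T:=\Z[q^{\pm1},x_1^{\pm1},\dots,x_g^{\pm1}]$ be the $\lambda$-ring in which $q$ and the $x_i$ have rank one. Put $x_{g+i}:=q/x_i$ for $1\leq i\leq g$, and
$$P(X):=\prod_{i=1}^{2g}(X-x_i)=\sum_{i=0}^{2g}(-1)^ie_iX^{2g-i}.$$
Thus $e_i=\lambda^i(e_1)$, and
\begin{equation}
\label{functional}
X^{2g}P(q/X)=q^gP(X), \qquad \text{that is,} \qquad e_{2g-i}=q^{g-i}e_i.
\end{equation}
Let $R\subset T$ be the subring generated by $q^{\pm1}$ and the $e_i$. It is a $\lambda$-subring, and it is the polynomial ring over $\Z[q^{\pm1}]$ on $e_1,\dots,e_g$. It is the representation ring of $GSp_{2g}$, with $e_1$ the standard representation and $q$ the similitude character.

\begin{definition}
The \emph{Kummer class} of $(G,\Lambda)$ is
$$\kappa(G,\Lambda):=\frac1{|G|}\sum_{s\in G}\;\prod_{i=1}^{2g}\det(1-x_is\mid\Lambda).$$
We denote by $S$ the $\Z[q^{\pm1}]$-module spanned by all the Kummer classes.
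\end{definition}

Let $\mu'$ be the transpose of a partition $\mu$. The dual Cauchy identity gives
\begin{equation}
\label{cauchy}
\kappa(G,\Lambda)=\sum_\mu(-1)^{|\mu|}\dim(\Sch_\mu\Lambda_\Q)^G\cdot s_{\mu'}(e_1).
\end{equation}
In particular $S\subset R$.

\begin{lemma}
\label{lambda subring}
$S$ is a $\lambda$-subring of $R$.
\end{lemma}

\begin{proof}
We have $\kappa(1,0)=1$ and $\kappa(G,\Lambda)\kappa(G',\Lambda')=\kappa(G\times G',\Lambda\oplus\Lambda')$. Hence $S$ is a subring.

Let the wreath product $G\wr\Sg_n$ act on $\Lambda^n$. For an element $w$ of this group, $\det(1-xw)$ is a product over the cycles of its image in $\Sg_n$. A cycle of length $l$ with cycle product $s\in G$ contributes $\det(1-x^ls\mid\Lambda)$. Averaging first over $G^n$ and then over $\Sg_n$ gives the formula for $\sigma^n$ in terms of the $\psi^l$. Therefore
$$\sigma^n\kappa(G,\Lambda)=\kappa(G\wr\Sg_n,\Lambda^n).$$
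The map $x\mapsto\sum\sigma^n(x)t^n$ takes sums to products, and $\sigma^n(q^jx)=q^{jn}\sigma^n(x)$. So $S$ is stable under the $\sigma^n$, and hence under the $\lambda^n$.
\end{proof}

\begin{proposition}
\label{specialisation}
Let a finite group $\Gamma$ act on $A$ by group automorphisms. There is a homomorphism of $\lambda$-rings $\rho_A:R\to K_0(\M_k^\Gamma)$ with $\rho_A(q)=\LL$ and $\rho_A(e_1)=-[h^1(A)]$. It satisfies
$$\rho_A(\kappa(G,\Lambda))=[h(\Hom(\Lambda,A))^G].$$
\end{proposition}

\begin{proof}
Put $v=-[h^1(A)]$. Then $\lambda^iv=(-1)^i[\Sym^ih^1(A)]=(-1)^i[h^i(A)]$, which vanishes for $i>2g$. So $\LL$ and $v$ define a homomorphism from $\Z[q^{\pm1},E_1,\dots,E_{2g}]$, the free $\lambda$-ring on an invertible element of rank one and an element of rank at most $2g$. The $\lambda$-ring $R$ is its quotient by the relations \eqref{functional}. These relations hold for $v$ by property (3), applied to a symmetric ample class which is $\Gamma$-invariant. This defines $\rho_A$.

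By properties (1) and (2),
$$h(\Hom(\Lambda,A))\cong\bigoplus_n\Sym^n(h^1(A)\otimes\Lambda_\Q)\cong\bigoplus_\mu\Sch_\mu h^1(A)\otimes\Sch_\mu\Lambda_\Q,$$
compatibly with the actions of $\Gamma$ and $G$. Moreover
\begin{equation}
\label{schur}
[\Sch_\mu h^1(A)]=s_\mu(-v)=(-1)^{|\mu|}\rho_A(s_{\mu'}(e_1)).
\end{equation}
We conclude by taking $G$-invariants and comparing with \eqref{cauchy}.
\end{proof}

\section{The ring of Kummer classes, I}
\label{2}

In this section we show that the morphism $\Spec R_{\loc}\to\Spec S_{\loc}$ is finite and universally injective.

\subsection{Cyclotomic resultants}

Let $\Phi_m$ be the $m$-th cyclotomic polynomial and put
$$c_m:=\prod_{i=1}^{2g}\Phi_m(x_i)\in R.$$
Cyclic groups only show that a multiple of $c_m$ lies in $S$. To avoid denominators we use symmetric groups.

\begin{lemma}
\label{resultants}
We have $c_m\in S$ for all $m\geq1$.
\end{lemma}

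\begin{proof}
We have $c_1=\kappa(1,\Z)$. Next let $m=\ell_1\cdots\ell_r>1$ be a product of distinct primes. Let $G=\Sg_{\ell_1}\times\dots\times\Sg_{\ell_r}$ act on the tensor product $\Lambda$ of the lattices $\Z^{\ell_j}/\Z$. Let $s\in G$ have an $\ell_j$-cycle as its $j$-th component. The eigenvalues of $s$ on $\Lambda$ are the primitive $m$-th roots of unity, each taken once. So the class function
$$\tau(t):=\prod_i\det(1-x_it\mid\Lambda)$$
on $G$ satisfies $\tau(s)=c_m$.

Let $\pi$ be the class function which equals the order of the centraliser of $s$ on the conjugates of $s$, and $0$ elsewhere. Then $\tau(s)=\langle\tau,\pi\rangle$. Power sums are polynomials with integer coefficients in the complete symmetric functions. This says that $\pi=\sum_Hn_H\,\mathrm{Ind}_H^G1$, with $n_H\in\Z$ and $H$ running over products of Young subgroups. By Frobenius reciprocity, $c_m=\sum_Hn_H\,\kappa(H,\Lambda)\in S$.

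For general $m$, let $m_1$ be the product of its prime divisors. Then $\Phi_m(X)=\Phi_{m_1}(X^{m/m_1})$, so $c_m=\psi^{m/m_1}(c_{m_1})$. This lies in $S$ by lemma \ref{lambda subring}.
\end{proof}

\begin{proposition}
\label{finite}
$R$ is a finite $S$-module.
\end{proposition}

\begin{proof}
Since $R$ is a finitely generated ring, it is enough to show that the $x_i$ are integral over $S$. Let $v$ be a valuation of the fraction field of $T$ whose valuation ring contains $S$. We must show that $v(x_i)\geq0$ for all $i$.

An element of a field is a root of $\Phi_\ell$ for at most one prime $\ell$. So there is a prime $\ell$ such that $\Phi_\ell(x_i)$ has nonzero residue whenever $v(x_i)\geq0$. Then
$$v(c_\ell)=(\ell-1)\sum_{v(x_i)<0}v(x_i).$$
The left hand side is nonnegative by lemma \ref{resultants}, so the sum is empty.
\end{proof}

\subsection{Geometric points}
\label{points subsection}

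Let $K$ be an algebraically closed field and let $f:R_{\loc}\to K$ be a ring homomorphism. We write $q$ also for $f(q)$; it is nonzero and is not a root of unity. The homomorphism $f$ is determined by $q$ and by the divisor $D=\sum_i[\alpha_i]$ of the roots of $f(P)$, which lie in $K^\times$. Let $\iota$ be the inversion of $K^\times$, and write $q^{-1}D$ for the translate of $D$ by $q^{-1}$. By \eqref{functional},
\begin{equation}
\label{inversion}
\iota D=q^{-1}D.
\end{equation}
The localisation enters the argument only through the following observation.

\begin{lemma}
\label{extreme}
Let $Z\subset K^\times$ be finite and nonempty. Then some element which is not a root of unity belongs to exactly one of the sets $Z$ and $q^{-1}Z$.
\end{lemma}

\begin{proof}
Take $\alpha\in Z$, and let $a$ and $b$ be the least and the greatest integers $j$ with $\alpha q^j\in Z$. Each of $\alpha q^b$ and $\alpha q^{a-1}$ belongs to exactly one of the two sets. Their ratio is a positive power of $q$, so they are not both roots of unity.
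\end{proof}

For integers $m,N\geq1$ we put
$$F_{m,N}(X):=\frac{X^m-1}{X^{\gcd(m,N)}-1}=\prod_{d\mid m,\;d\nmid N}\Phi_d(X), \qquad b_{m,N}:=\prod_{i=1}^{2g}F_{m,N}(x_i).$$
By lemma \ref{resultants} we have $b_{m,N}\in S$.

\begin{proposition}
\label{injective}
If two homomorphisms $f,f':R_{\loc}\to K$ agree on $S$, then they are equal.
\end{proposition}

\begin{proof}
Suppose first that $K$ has characteristic $0$. Let $D$ and $D'$ be the divisors of $f$ and $f'$. Choose $N$ such that $\alpha^N=1$ for every root of unity $\alpha$ occurring in $D$ or $D'$. For such an $\alpha$, the value $F_{m,N}(\alpha)$ is $m/\gcd(m,N)$ if $\alpha^m=1$. Otherwise it is nonzero and depends only on $m$ modulo $N$. Let $D_0$ be the part of $D$ away from the roots of unity. We get
$$f(b_{m,N})=u(m)\prod_{\alpha\in D_0}(\alpha^m-1),$$
where $u(m)\neq0$ for all $m\geq1$ and $u$ is a polynomial on each residue class modulo $N$. There is a similar formula for $f'(b_{m,N})$.

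As $f(b_{m,N})=f'(b_{m,N})$ for all $m$, lemma \ref{multiplicative} gives $D_0+\iota D_0=D_0'+\iota D_0'$. Put $E=D-D'$. By \eqref{inversion}, the divisor $E+q^{-1}E$ is supported on roots of unity. By lemma \ref{extreme} the support of $E$ is empty. Hence $f=f'$.

Now suppose that $K$ has characteristic $p>0$. We lift to the Witt vectors, as in \cite{jo}. Since $T$ is integral over $R$, the restriction of $f$ to $R$ extends to $T$. Taking Teichm\"uller representatives of the images of $q,x_1,\dots,x_g$ gives a lift $\tilde f:T\to W(K)$. It satisfies $\tilde f\circ\psi^p=\varphi\circ\tilde f$, where $\varphi$ is the Frobenius automorphism of $W(K)$. Define $\tilde f'$ in the same way.

The maps $\tilde f$ and $\tilde f'$ agree modulo $p$ on $S$. Assume that they agree modulo $p^n$ on $S$. For $s\in S$ we have $\delta_p(s)\in S$, and by \eqref{delta}
$$\varphi(\tilde f(s))=\tilde f(s)^p+p\,\tilde f(\delta_p(s)).$$
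The same holds for $\tilde f'$, so the two maps agree modulo $p^{n+1}$ on $S$. Hence they agree on $S$. As $\tilde f(q)$ is not a root of unity, the first part of the proof applies over an algebraic closure of $W(K)[1/p]$. Thus $\tilde f=\tilde f'$ on $R$, and $f=f'$.
\end{proof}

\section{The ring of Kummer classes, II}
\label{3}

The main goal of this section is to prove that $S_{\loc}=R_{\loc}$. What remains is to show that $\Spec R_{\loc}\to\Spec S_{\loc}$ is unramified.

\subsection{Tangent vectors}

Let $f:R_{\loc}\to K$ be as in \S\ref{points subsection}. Let $\partial:R_{\loc}\to K$ be a derivation at $f$ which vanishes on $S$. Let $Z\subset K^\times$ be the set of roots of $f(P)$. Applying $\partial$ to the coefficients of $P$, we put
$$h(X):=\frac{\partial P(X)}{f(P)(X)}\in K(X).$$
This function vanishes at infinity, and its poles lie in $Z$ and have order at most $2g$. Since $\partial q=0$, equation \eqref{functional} gives $h(q/X)=h(X)$, that is,
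\begin{equation}
\label{symmetry}
h(1/X)=h(qX).
\end{equation}

In characteristic $p$ every derivation vanishes on the image of $\psi^p$. The next lemma shows that, for elements of $S$, the vanishing persists after the expected power of $p$ is divided out.

\begin{lemma}
\label{divided}
Let $F\in\Z[X]$ be monic with $\prod_iF(x_i)\in S$. Let $Q=p^a$ with $p$ a prime and $a\geq0$. Assume that $F(\alpha^Q)\neq0$ for all $\alpha\in Z$. Then
$$\sum_{\alpha\in Z}\Res_\alpha\left(\frac{X^QF'(X^Q)}{F(X^Q)}\,h(X)\,\frac{dX}{X}\right)=0.$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the module of differentials of $R$ over $\Z[q^{\pm1}]$. It is a free $R$-module. Let $\Omega_S\subset\Omega$ be the $R$-submodule generated by the $ds$ with $s\in S$. We have
\begin{equation}
\label{divisible}
d\psi^{p^a}(s)\in p^a\,\Omega_S \qquad \text{for all } s\in S.
\end{equation}
This is clear for $a=0$. It follows in general by induction, on differentiating the identity $\psi^{p^a}(s)=\psi^{p^{a-1}}(s)^p+p\,\psi^{p^{a-1}}(\delta_p(s))$.

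Put $b=\prod_iF(x_i^Q)=\psi^Q(\prod_iF(x_i))$. Then $F(X^Q)$ is invertible in $R[1/b][X]/(P)$, since its norm is $b$. Let $dP\in\Omega[X]$ be obtained by applying $d$ to the coefficients of $P$. Let $\omega\in\Omega[1/b]$ be the coefficient of $X^{2g-1}$ in the remainder modulo $P$ of
$$\frac{X^{Q-1}F'(X^Q)}{F(X^Q)}\,dP(X).$$
Recall that over a field, the coefficient of $X^{2g-1}$ in the remainder of $U$ modulo $P$ is the sum of the residues of $U\,dX/P$ at the roots of $P$. Over the fraction field of $T$ these roots are simple, and $(dP)(x_i)=-P'(x_i)\,dx_i$. Hence
$$\omega=-\sum_i\frac{x_i^{Q-1}F'(x_i^Q)}{F(x_i^Q)}\,dx_i, \qquad \text{and so} \qquad db=-Q\,b\,\omega.$$
The last identity holds in $\Omega[1/b]$, because the fraction field of $T$ is a finite separable extension of that of $R$. As $\Omega[1/b]$ is torsion free, \eqref{divisible} shows that $b\,\omega\in\Omega_S$.

By assumption $f(b)\neq0$. So $\partial$ defines a linear form on $\Omega[1/b]$, which vanishes on $\Omega_S$ and therefore on $\omega$. Its value on $\omega$ is the sum of residues in the statement.
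\end{proof}

\begin{proposition}
\label{unramified}
The derivation $\partial$ is zero.
\end{proposition}

\begin{proof}
We use the set of integers $I$ and the ring $\PP$ of quasi-polynomial functions on $I$ defined in Appendix \ref{appendix-A}, with $r=2g$. Choose an integer $N$, invertible in $K$, such that $\alpha^N=1$ for all roots of unity $\alpha\in Z$. For $\alpha\in Z$ and $m\geq1$ put
$$\theta_\alpha(m):=\Res_\alpha\left(\frac{h(X)}{X^m-1}\,\frac{dX}{X}\right), \qquad \theta(m):=\sum_{\alpha\in Z}\theta_\alpha(m).$$

For $m\in I$ write $m=Q\,m_0$. Here $Q=1$ in characteristic $0$, and $Q$ is the largest power of $p$ dividing $m$ in characteristic $p$. Put $m_1=\gcd(m_0,N)$. The integers $Q$ and $m_1$ are periodic functions of $m\in I$. The function $m\mapsto m_0\in K$ belongs to $\PP$ and has no zero.

The roots in $K$ of $F=F_{m_0,N}$ are roots of unity whose order does not divide $N$. Hence $F(\alpha^Q)\neq0$ for $\alpha\in Z$, and lemma \ref{divided} applies to $F$. We have
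$$\frac{X^QF'(X^Q)}{F(X^Q)}=(m_0-m_1)+\frac{m_0}{X^m-1}-\frac{m_1}{X^{Qm_1}-1}.$$
It follows that
$$m_0\,\theta(m)=m_1\,\theta(Qm_1)-(m_0-m_1)\sum_{\alpha\in Z}\Res_\alpha\Big(h(X)\,\frac{dX}{X}\Big).$$
In particular the function $m\mapsto m_0\,\theta(m)$ belongs to $\PP$.

We claim that $m\mapsto m_0\,\theta_\alpha(m)$ belongs to $\PP$ when $\alpha$ is a root of unity. Put $X=\alpha(1+u)$. It suffices to show that each Laurent coefficient of
$$\frac{m_0}{\alpha^m(1+u)^m-1}$$
belongs to $\PP$ and that the order of the pole is bounded on $I$. In characteristic $0$ the pole is at most simple. On a residue class modulo $N$ the coefficients are polynomials in $m$; if $\alpha^m=1$, this is because $((1+u)^m-1)/(mu)$ has polynomial coefficients and constant term $1$. In characteristic $p$ the order of the pole is at most $Q$, which is bounded on $I$. So a given coefficient is determined by $m_0$, by $\alpha^m$ and by finitely many $\binom mj$, all of which are periodic as elements of $K$. This proves the claim.

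Therefore $m\mapsto m_0\sum_\alpha\theta_\alpha(m)$ belongs to $\PP$, where $\alpha$ now runs over the elements of $Z$ which are not roots of unity. By lemma \ref{additive} and \eqref{symmetry}, every pole of $h(X)+h(qX)$ is a root of unity. Applying lemma \ref{extreme} to the set of poles of $h$, we see that this set is empty. Hence $h=0$. So $\partial e_i=0$ for all $i$, and $\partial=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{main}
We have $S_{\loc}=R_{\loc}$. More precisely, there is a finite product $D_g(q)$ of polynomials of the form $q^n-1$ such that $D_g(q)\,R\subset S$.
\end{theorem}

\begin{proof}
The morphism $\Spec R_{\loc}\to\Spec S_{\loc}$ is finite by proposition \ref{finite} and universally injective by proposition \ref{injective}. Its module of differentials is finitely generated, and all its geometric fibres vanish by proposition \ref{unramified}. So the morphism is unramified. A proper, unramified and universally injective morphism is a closed immersion \cite[Tag 04XV]{st}. Hence the inclusion $S_{\loc}\subset R_{\loc}$ is surjective.

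Each of the finitely many generators of the $S$-module $R/S$ is then killed by a product of polynomials $q^n-1$. This gives $D_g$.
\end{proof}

The next proposition shows that the theorem is false without localisation, even with rational coefficients.

\begin{proposition}
\label{necessary}
Let $g\geq2$ and let $D\in\Z[q]$ be such that $D(q)\,e_1\in S$. Then $D(-1)=0$.
\end{proposition}

\begin{proof}
Let $f,f':T\to\Q$ send $q$ to $-1$ and $x_3,\dots,x_g$ to $1$, with $f(x_1)=f(x_2)=2$ and $f'(x_1)=f'(x_2)=1/2$. One passes from $f$ to $f'$ by inverting the values of $x_1,x_2,x_{g+1},x_{g+2}$, whose product is $1$. For an automorphism $s$ of finite order of a lattice of rank $r$ we have
$$\det(1-x^{-1}s)=(-x)^{-r}\det(s)\det(1-xs), \qquad \det(s)=\pm1.$$
Hence $f$ and $f'$ agree on $S$. But $f(e_1)=3$ and $f'(e_1)=-3$.
\end{proof}

\section{Motives which are virtual stacks}
\label{4}

\subsection{Abelian varieties}

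Let $\mathcal{G}^\Gamma\subset K_0(\M_k^\Gamma)$ be the $\Z[\LL^{\pm1}]$-module spanned by the classes $[h(X)^G]$, where $G$ is a finite group and $X$ is a smooth projective variety with an action of $G\times\Gamma$. It is a subring. Taking $\Gamma$-invariants maps it to the corresponding subring $\mathcal{G}\subset K_0(\M_k)$. In characteristic $0$ the elements of $\mathcal{G}$ are virtual stacks by \eqref{quotient}. By theorem \ref{main} and proposition \ref{specialisation}, for an abelian variety $A$ of dimension $g$ with an action of $\Gamma$ we have
\begin{equation}
\label{containment}
D_g(\LL)\,\rho_A(R)\subset\rho_A(S)\subset\mathcal{G}^\Gamma.
\end{equation}

\begin{theorem}
\label{abelian}
Let $A_1,\dots,A_r$ be abelian varieties of dimensions $g_1,\dots,g_r$ over a field $k$, on which a finite group $\Gamma$ acts by group automorphisms. Let $\mu_1,\dots,\mu_r$ be partitions and put
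$$M=\big(\Sch_{\mu_1}h^1(A_1)\otimes\dots\otimes\Sch_{\mu_r}h^1(A_r)\big)^\Gamma.$$
Then $D_{g_1}(\LL)\cdots D_{g_r}(\LL)\,[M]$ is a $\Z[\LL^{\pm1}]$-linear combination of motives of stacks $[B/G]$, where $B$ is a product of powers of the $A_i$ and $G$ is a finite group. If $k$ has characteristic $0$, then $M$ is a virtual stack.
\end{theorem}

\begin{proof}
By theorem \ref{main}, $D_{g_i}(q)\,s_{\mu_i'}(e_1)$ is a $\Z[q^{\pm1}]$-linear combination of Kummer classes. Apply $\rho_{A_i}$, and use \eqref{schur} and proposition \ref{specialisation}. Then multiply the resulting $r$ identities in $K_0(\M_k^\Gamma)$ and take $\Gamma$-invariants.
\end{proof}

The case $r=1$, $\Gamma=1$ is the identity \eqref{intro}. Its coefficients and its groups depend only on $g$ and $\mu$, since it comes from an identity in $R$.

\subsection{Artin motives}

In weight zero, tori play the role of abelian varieties and the argument is much shorter.

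\begin{proposition}
\label{artin}
Over a field of characteristic $0$, every Artin motive is a virtual stack.
\end{proposition}

\begin{proof}
An Artin motive is a rational representation $W$ of a finite Galois group $\Gamma$. It is self-dual. Let $r=\dim W$ and let $Y$ be a torus whose space of rational cocharacters is $W$. The Voevodsky motive of $Y$ is $\bigoplus_i(\wedge^iW)(i)[i]$ (see \cite{aeh}). By \cite{bo}, $\chi$ can be computed from the motive with compact supports. By duality we get
$$\chi(Y)=\sum_{i=0}^r(-1)^i\lambda^i[W]\,\LL^{r-i}.$$

The image of $K_0(Var_k)$ in $K_0(\M_k)$ is stable under the Adams operations. Indeed it is spanned by the classes $[h(X)]$ with $X$ smooth and projective, and $\sigma^n[h(X)]=\chi(X^n/\Sg_n)$. For $m\equiv1$ modulo $|\Gamma|$, the operation $\psi^m$ fixes the $\lambda^i[W]$. So for all such $m\geq1$ the class
$$\psi^m\chi(Y)=\sum_{i=0}^r(-1)^i\lambda^i[W]\,\LL^{m(r-i)}$$
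is a virtual stack. Take $r+1$ distinct values $m_0,\dots,m_r$. The Vandermonde determinant $\prod_{i<j}(\LL^{m_j}-\LL^{m_i})$ is invertible in $K_0(Stck_k)$, so we can solve for $[W]$.
\end{proof}

\begin{corollary}
Over a field of characteristic $0$, the $\lambda$-subring of $K_0(\M_k)$ generated by $\LL^{\pm1}$, the Artin motives and the motives $h^1(A)$ of all abelian varieties consists of virtual stacks.
\end{corollary}

\begin{proof}
As a ring it is generated by $\LL^{\pm1}$, the Artin motives and the classes $[h^i(A)]$. We conclude by theorem \ref{abelian} and proposition \ref{artin}.
\end{proof}

\subsection{The tensor category generated by an abelian variety}

Let $k=\C$. For an abelian variety $A$, let $\langle A\rangle\subset\M_\C$ be the full subcategory of direct summands of finite sums of Tate twists of the motives $h(A^n)$. We say that $A$ is \emph{stably nondegenerate} if the Hodge classes on all the powers of $A$ are polynomials in divisor classes. In this case $\langle A\rangle$ is a category of Chow-Lefschetz motives in the sense of Kahn \cite{ka}. A very general polarised abelian variety of any dimension is stably nondegenerate and has endomorphism ring $\Z$.

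\begin{theorem}
\label{tensor category}
Let $A$ be a stably nondegenerate complex abelian variety.
\begin{enumerate}
\item If the simple factors of $A$ have endomorphism ring $\Z$, then every motive in $\langle A\rangle$ is a virtual stack.
\item If the centre of $\End(A)\otimes\Q$ is a product of abelian extensions of $\Q$, then every motive in $\langle A\rangle$ has a positive multiple which is a virtual stack.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf{G}$ be the Mumford-Tate group of $H^1(A)\oplus\Q(-1)$. The Betti realisation from $\langle A\rangle$ to the semisimple category of rational representations of $\mathbf{G}$ is full, since the Hodge classes involved are algebraic. An endomorphism in its kernel is nilpotent by \cite{ki}. So motives in $\langle A\rangle$ with isomorphic realisations are isomorphic. Hence the homomorphism of $\lambda$-rings
$$\beta:K_0(\langle A\rangle)\to R(\mathbf{G}_\C), \qquad [M]\mapsto\sum_i(-1)^i[H^i(M)\otimes\C],$$
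with values in the representation ring of $\mathbf{G}_\C$, is injective.

By \cite[\S2 and Proposition 4.8]{mi}, $\mathbf{G}$ is the Lefschetz group of $A$, and $A$ has no factor of type III. This means the following. The irreducible constituents $V_\sigma$ of $H^1(A)\otimes\C$ are indexed by the ring homomorphisms $\sigma$ from the centre of $\End(A)\otimes\Q$ to $\C$. A polarisation pairs $V_\sigma$ with $V_{\bar\sigma}$, by an alternating form if $\sigma=\bar\sigma$. The group $\mathbf{G}_\C$ is the subgroup of $\prod_\sigma GL(V_\sigma)$ which preserves these pairings up to a common scalar $q$. Its representation ring is therefore generated by $q^{\pm1}$ and the $\lambda^i[V_\sigma]$.

In case (1), each $V_\sigma$ is $H^1(A')\otimes\C$ for a simple factor $A'$ of $A$. So $K_0(\langle A\rangle)$ is generated as a ring by $\LL^{\pm1}$ and the classes $[h^i(A')]$, and theorem \ref{abelian} applies.

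In case (2), choose $N$ such that all the $\sigma$ take values in $\Q(\zeta_N)$. The group $\mathrm{Aut}(\C)$ permutes the $V_\sigma$ through $\Delta=(\Z/N)^\times$, and it fixes the image of $\beta$. So this image lies in the $\Q[q^{\pm1}]$-module spanned by the elements
$$y=\sum_{a\in\Delta}\;\prod_{i=1}^r\psi^{n_i}[V_{a\sigma_i}], \qquad r\geq0,\; n_i\geq1.$$
It is enough to show that, for $r\geq 1$, a positive multiple of $y$ is the image of a virtual stack in $K_0(\langle A\rangle)$.

Let $A_i$ be the simple factor of $A$ to which $\sigma_i$ belongs, and let $F_i$ be the centre of $\End(A_i)\otimes\Q$. Put $\Gamma=\prod_i\Z/Nn_i$, and let $\eta_i$ be the character of $\Gamma$ which sends $\gamma$ to $\zeta_{Nn_i}^{\gamma_i}$. The Hodge structure
$$H^1(A_i)\otimes_{F_i,\sigma_i}\Q(\zeta_{Nn_i})$$
is a sum of copies of $H^1(A_i)$, and $\Gamma$ acts on it by multiplication by $\eta_i$ on the second factor. Choosing a stable lattice, we write it as $H^1(B_i)$ for an abelian variety $B_i$ with an action of $\Gamma$. The class of $H^1(B_i)\otimes\C$ in $R(\mathbf{G}_\C\times\Gamma)$ is a positive multiple of $\sum_a[V_{a\sigma_i}]\,\eta_i^a$, where $a$ runs over $(\Z/Nn_i)^\times$. The character $\xi_i=\eta_i^{n_i}$ has order $N$. So the realisation of
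$$z_i:=\psi^{n_i}(-[h^1(B_i)])\in\rho_{B_i}(R)$$
is a positive multiple of $\sum_{a\in\Delta}\psi^{n_i}[V_{a\sigma_i}]\,\xi_i^a$.

Let $W$ be the rational representation of $\Gamma$ with character $\sum_{a\in\Delta}(\xi_1\cdots\xi_r)^{-a}$. It factors through a cyclic group, so it is an integer combination of permutation representations. Hence $[W]\in\mathcal{G}^\Gamma$. By \eqref{containment}, the class
$$z:=(z_1\cdots z_r\,[W])^\Gamma\in K_0(\langle A\rangle)$$
is a virtual stack. The character $\xi_1^{a_1}\cdots\xi_r^{a_r}(\xi_1\cdots\xi_r)^{-a}$ is trivial exactly when all the $a_i$ equal $a$. Therefore $\beta(z)$ is a positive multiple of $y$.
\end{proof}

\begin{remark}
\label{limits}
In (2) we separate the embeddings of the centre by means of characters of finite groups, and these take values in cyclotomic fields. So the method does not reach the summand $h^1(A_1)\otimes_Fh^1(A_2)$ of $h(A_1\times A_2)$ when $A_1$ and $A_2$ have real multiplication by a field $F$ which is not abelian over $\Q$. We do not know whether this motive is a virtual stack. Nor do we know whether $[h^1(A)]$ always comes from $K_0(Var_k)[\LL^{-1}]$. Proposition \ref{necessary} only rules out a universal formula in terms of Kummer stacks.
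\end{remark}

\subsection{Local systems on Siegel modular varieties}

Theorem \ref{main} can also be applied in families. Let $\pi:\mathcal{X}\to\mathcal{B}$ be a polarised abelian scheme of relative dimension $g$ over a separated Deligne-Mumford stack of finite type over $\C$. A representation $V$ of $GSp_{2g}$ defines a variation of Hodge structure $\mathbb{V}$ on $\mathcal{B}$, with $R^1\pi_*\Q$ corresponding to the standard representation. Put
$$e_c(\mathcal{B},\mathbb{V}):=\sum_i(-1)^i[H^i_c(\mathcal{B},\mathbb{V})]$$
in the Grothendieck ring of mixed Hodge structures. For the moduli stack $\mathcal{B}=\mathcal{A}_g$ these classes contain the Hodge structures attached to spaces of Siegel cusp forms. For $g\leq3$ they have been studied through moduli of curves (see \cite{bfg}), which do not dominate $\mathcal{A}_g$ for larger $g$.

\begin{corollary}
For every $V$, the class $D_g(\LL)\,e_c(\mathcal{B},\mathbb{V})$ is the Hodge realisation of an element of $K_0(Var_\C)[\LL^{-1}]$.
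\end{corollary}

\begin{proof}
The map $V\mapsto e_c(\mathcal{B},\mathbb{V})$ extends to a $\Z[q^{\pm1}]$-linear map on $R$. The Kummer class $\kappa(G,\Lambda)$ corresponds to the alternating sum of the local systems $(\wedge^n(R^1\pi_*\Q\otimes\Lambda))^G$. By the Leray spectral sequence, it is sent to the Euler characteristic with compact supports of $[\Hom(\Lambda,\mathcal{X})/G]$. This is also the Euler characteristic of the coarse moduli space, which has a finite stratification by varieties. We conclude by theorem \ref{main}.
\end{proof}

\appendix

\section{}
\label{appendix-A}

Fix an algebraically closed field $K$ and an integer $r\geq1$. If $K$ has characteristic $0$, let $I$ be the set of positive integers. If $K$ has characteristic $p$, choose $e$ with $p^{e-1}\geq r$ and let $I$ be the set of positive integers not divisible by $p^e$.

Let $\PP$ be the ring of functions $I\to K$ which are given by a polynomial on each residue class modulo some integer. In characteristic $p$ these are the periodic functions. In all cases $\PP$ contains $m\mapsto\binom mj$, and $m\mapsto\zeta^m$ for every root of unity $\zeta$. An element of $\PP$ without zeros is not a zero divisor.

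Given finitely many elements of $K^\times$, write the group they generate as the product of a finite group and a free abelian group $L$. Write $\alpha=\zeta_\alpha\bar\alpha$ accordingly. Choose an injective homomorphism $\nu:L\to\mathbb{R}$ and put $\nu(\alpha)=\nu(\bar\alpha)$. Thus $\nu(\alpha)=0$ exactly when $\alpha$ is a root of unity. We write the elements of the group ring $\PP[L]$ as $\sum_\gamma u_\gamma t^\gamma$. The evaluation map
$$\sum_\gamma u_\gamma t^\gamma\;\longmapsto\;\Big(m\mapsto\sum_\gamma u_\gamma(m)\gamma^m\Big)$$
from $\PP[L]$ to the ring of functions on $I$ is injective. Indeed, $I$ is a union of progressions $m=m_0+Nn$ on which all the $u_\gamma$ are polynomials, and even constants in characteristic $p$. The elements $\gamma^N$ are distinct, so the claim follows from the linear independence of exponential polynomials in $n$.

Put $\{\alpha\}:=\zeta_\alpha^m\,t^{\bar\alpha}\in\PP[L]$. It evaluates to $m\mapsto\alpha^m$. Let $\widehat{\PP[L]}$ be the ring of formal sums $\sum u_\gamma t^\gamma$ having only finitely many nonzero terms with $\nu(\gamma)$ below any given bound. If $\nu(\alpha)>0$, then $1-\{\alpha\}$ is invertible in this ring. Recall that $\iota$ is the inversion of $K^\times$.

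\begin{lemma}
\label{multiplicative}
Let $K$ have characteristic $0$. Let $D$ and $D'$ be effective divisors on $K^\times$ containing no root of unity, and let $u,u'\in\PP$ have no zeros. Suppose that
$$u(m)\prod_{\alpha\in D}(\alpha^m-1)=u'(m)\prod_{\alpha\in D'}(\alpha^m-1)$$
for all $m\geq1$, the factors being counted with multiplicity. Then $D+\iota D=D'+\iota D'$.
\end{lemma}

\begin{proof}
Define $L$ and $\nu$ using the points of $D$ and $D'$. Let $D_+$ and $D_+'$ be the parts of $D+\iota D$ and $D'+\iota D'$ where $\nu>0$. It suffices to show that $D_+=D_+'$. The hypothesis is an identity in $\PP[L]$. Using $\{\alpha\}-1=\{\alpha\}(1-\{\alpha^{-1}\})$ when $\nu(\alpha)<0$, we can write it as
$$w\,t^\gamma\prod_{\alpha\in D_+}(1-\{\alpha\})=w'\,t^{\gamma'}\prod_{\alpha\in D_+'}(1-\{\alpha\}),$$
where $w,w'\in\PP$ have no zeros. The lowest terms give $\gamma=\gamma'$ and $w=w'$. So the two products are equal.

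After cancelling common factors we may assume that $D_+$ and $D_+'$ are disjoint. Suppose that they are not both zero. Let $\epsilon\in L$ minimise $\nu$ among the $\bar\alpha$ with $\alpha$ in $D_++D_+'$. The coefficients of $t^\epsilon$ give
$$\sum_{\alpha\in D_+,\ \bar\alpha=\epsilon}\zeta_\alpha^m=\sum_{\alpha\in D_+',\ \bar\alpha=\epsilon}\zeta_\alpha^m$$
for all $m\geq1$. In characteristic $0$ this contradicts the linear independence of characters.
\end{proof}

\begin{lemma}
\label{additive}
Let $h\in K(X)$ have poles of order at most $r$. For $m\geq1$ put
$$\theta(m)=\sum_\alpha\Res_\alpha\left(\frac{h(X)}{X^m-1}\,\frac{dX}{X}\right),$$
where $\alpha$ runs over the elements of $K^\times$ which are not roots of unity. Suppose that $w\theta\in\PP$ for some $w\in\PP$ without zeros. Then every pole in $K^\times$ of
$$H(X):=h(X)+h(1/X)$$
is a root of unity.
\end{lemma}

\begin{proof}
Define $L$ and $\nu$ using the poles of $h$ in $K^\times$. Since $H(1/X)=H(X)$, it suffices to show that $H$ has no pole $\beta$ with $\nu(\beta)>0$. In the terms of $\theta$ with $\nu(\alpha)<0$, substitute $1/X$ for $X$ and use
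$$\frac1{X^{-m}-1}=-1-\frac1{X^m-1}.$$
This gives
$$\theta(m)=C+\sum_{\nu(\beta)>0}\Res_\beta\left(\frac{H(X)}{X^m-1}\,\frac{dX}{X}\right),$$
where $C$ does not depend on $m$ and $\beta$ runs over poles of $H$.

Put $X=\beta(1+u)$ and let $\sum_{j=0}^{r-1}H_{\beta,j}\,u^{-j-1}du$ be the polar part of $H\,dX/X$ at $\beta$. The residue at $\beta$ is the sum over $j$ of $H_{\beta,j}$ times the coefficient of $u^j$ in $(\beta^m(1+u)^m-1)^{-1}$. So it is the evaluation of an element of $\PP[L][(1-\{\beta\})^{-1}]$. The image of this element in $\widehat{\PP[L]}$ is
$$-\sum_{n\geq0}\{\beta\}^n\sum_{j=0}^{r-1}H_{\beta,j}\binom{nm}{j}.$$
Clearing denominators and using the injectivity of evaluation, we see that the hypothesis holds in $\widehat{\PP[L]}$. That is,
$$w\sum_{\nu(\beta)>0}\;\sum_{n\geq0}\{\beta\}^n\sum_jH_{\beta,j}\binom{nm}{j}$$
has no term $t^\gamma$ with $\nu(\gamma)>0$.

Suppose that $H$ has a pole with $\nu>0$. Let $\epsilon\in L$ minimise $\nu$ among the $\bar\beta$ for such poles $\beta$. Only terms with $n=1$ contribute to the coefficient of $t^\epsilon$. Since $w$ has no zeros, we get
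\begin{equation}
\label{lowest}
\sum_{\bar\beta=\epsilon}\;\sum_{j=0}^{r-1}H_{\beta,j}\binom mj\zeta_\beta^m=0 \qquad \text{for all } m\in I.
\end{equation}

In characteristic $p$ the left hand side has a period $p^{e-1}N$ with $N$ prime to $p$, because $j<p^{e-1}$. If $m\notin I$ then $m+p^{e-1}N\in I$. So in all cases \eqref{lowest} holds for every $m\geq1$. Passing to generating series, the rational function
$$\sum_{\bar\beta=\epsilon}\;\sum_{j}H_{\beta,j}\,\frac{(\zeta_\beta z)^j}{(1-\zeta_\beta z)^{j+1}}$$
is constant. The $\zeta_\beta$ are distinct, so all these $H_{\beta,j}$ vanish. This contradicts the choice of $\epsilon$.
\end{proof}

\end{document}
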